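\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}
\newtheorem{ex}[teor]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\length}{length}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bx}{\mathbf{x}}

\title{Length functions on arbitrary Pr\"ufer domains}
\author{Claude}
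\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the length functions on an arbitrary Pr\"ufer domain: each one is
given, in an essentially unique way, by a localizing system, a measure on the
spectrum and a measure on the space of nondiscrete real semivaluations. We also
classify the localizing systems in terms of the radical ones, determine the
Pr\"ufer domains on which every length function is the sum of its localizations,
and show that in dimension two not even integrals of local length functions
are sufficient.
\end{abstract}
\maketitle

\section{Introduction}
Length functions are the additive and upper continuous invariants of modules
with values in $[0,\infty]$. They were introduced by Northcott and Reufel
\cite{NR}, and have been determined on valuation domains \cite{NR,zanardo} and
on Noetherian rings \cite{vamos}. Spirito \cite[Theorem 5.4]{length} proved
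that, if $D$ is a Pr\"ufer domain whose ideals have finitely many minimal primes,
then every length function $\ell$ on $D$ coincides with
\[
\ell^\sharp:M\longmapsto\sum_{P\in\Sigma(\ell)}\ell(M_P),
\]
where $\Sigma(\ell)$ is the set of primes $P$ such that $\ell(D/Q)>0$ for some
$P$-primary ideal $Q$. He deduced a classification for these domains, and showed
that the formula fails on the ring of algebraic integers
\cite[Example 6.10]{length}.

The later extensions that we know of concern \emph{singular} length functions,
those with values in $\{0,\infty\}$, which correspond to localizing systems and
to stable semistar operations. They have been studied through pre-Jaffard
families \cite{derived} and on almost Dedekind domains \cite{boundness}. The
closest result to ours is in \cite{radical}: on a Pr\"ufer domain,
$\ell=\ell^\sharp$ for all singular $\ell$ if and only if the space of minimal
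primes of every ideal is scattered.

The aim of this paper is to remove every restriction, both on the Pr\"ufer
domain and on the length function. We prove that the length functions on a
Pr\"ufer domain $D$ are exactly the functions
\[
\ell=\ell_\F+\rho_\mu+\lambda_\nu .
\]
Here $\ell_\F$ is the singular function of a localizing system $\F$; $\rho_\mu$
counts composition factors by means of a measure $\mu$ on $\Spec(D)$; and
$\lambda_\nu(D/I)=\int w(I)\,d\nu(w)$ for a measure $\nu$ on the space of
nondiscrete semivaluations $w:D\to[0,\infty]$.

In Section \ref{sect:measures} we construct $\rho_\mu$ and $\lambda_\nu$. In
Section \ref{sect:finite} we recover the two measures from $\ell$ on a quotient
$D/I$ with $\ell(D/I)<\infty$. In Section \ref{sect:prufer} we glue them and
obtain the classification, including uniqueness (Theorem \ref{teor:main}); it
follows that the ordered set of length functions depends only on the ordered
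group of invertible ideals (Corollary \ref{cor:inv}).

In Section \ref{sect:singular} we describe the singular summand: localizing
systems correspond to certain pairs of radical localizing systems (Theorem
\ref{teor:singular}), objects which by \cite{radical} depend only on the topology
of $\Spec(D)$. This extends to all Pr\"ufer domains the classification of stable
semistar operations pursued in \cite{stable,radical}.

In Section \ref{sect:local} we find the exact range of Spirito's formula: it holds
for all length functions if and only if all spaces of minimal primes are
scattered (Theorem \ref{teor:scattered}). One might hope that, in general, it is
enough to allow a singular summand and to replace sums of local length functions
by integrals. We prove this for one-dimensional and for countable Pr\"ufer
domains (Proposition \ref{prop:integral}), and disprove it in dimension two
(Example \ref{ex:dim2}).

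Several ideas come from earlier work. Suprema over chains of submodules are used
in \cite{NR}, and the separation of a $\{0,\infty\}$-valued summand goes back to
V\'amos \cite{vamos,thesis}. The link between rank functions and measures is
classical for von Neumann regular rings (see \cite{goodearl}). The space of
semivaluations is Berkovich's \cite{berkovich}, and measures on spaces of
valuations, taken up to rescaling, represent positive functionals in the theory
of globally valued fields \cite{gvf}.

\section{Background and notation}\label{sect:background}
Throughout, $R$ is a commutative unitary ring and $D$ is a Pr\"ufer domain; see
\cite{gilmer} for the basic theory. The letters $\fa,\fb$ always denote
\emph{finitely generated} ideals, and colon ideals are taken inside the ring.

A \emph{length function} on $R$ assigns to each $R$-module $M$ an element
$\ell(M)\in[0,\infty]$ so that $\ell(0)=0$, $\ell$ is additive on short exact
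sequences, and $\ell(M)$ is the supremum of the values of $\ell$ on the finitely
generated submodules of $M$. Arbitrary sums of length functions are length
functions. The \emph{colength} of $\ell$ is $\tau(I):=\ell(R/I)$. The set
$\Fin(\ell):=\{I\mid\tau(I)<\infty\}$ is closed under finite intersections and
under passing to larger ideals. By upper continuity,
\begin{equation}\label{eq:inf}
\tau(I+J)=\inf_{\fa\subseteq J}\tau(I+\fa)\qquad\text{if }I\in\Fin(\ell).
\end{equation}
For a finite sequence $\bx=(x_1,\ldots,x_n)$ in $M$, set
$I_k(\bx):=(x_1R+\cdots+x_{k-1}R:x_k)$. Then
\begin{equation}\label{eq:chains}
\ell(M)=\sup_\bx\sum_k\tau(I_k(\bx)),
\end{equation}
so equalities and inequalities between length functions can be checked on
colengths.

A \emph{localizing system} is a nonempty set $\F$ of ideals, closed under passing
to larger ideals, such that $J\in\F$ whenever there is $I\in\F$ with
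$(J:i)\in\F$ for all $i\in I$. We allow $(0)\in\F$. A localizing system is closed
under products. A module is \emph{$\F$-torsion} if the annihilators of its
elements lie in $\F$. The classes of $\F$-torsion modules are exactly the
nonempty classes closed under submodules, quotients, extensions and directed
unions; each module has a largest $\F$-torsion submodule, with torsion-free
quotient \cite[Chapter VI]{stenstrom}. We set $\ell_\F(M):=0$ if $M$ is
$\F$-torsion and $\ell_\F(M):=\infty$ otherwise. The map $\F\mapsto\ell_\F$ is a
bijection onto the length functions with values in $\{0,\infty\}$
\cite[Theorem 6.5]{length}.

\begin{lemma}\label{lemma:agree}
Let $\ell,\ell'$ be length functions with colengths $\tau,\tau'$. Then
$\E(\ell,\ell'):=\{I\mid\tau(J)=\tau'(J)\text{ for all }J\supseteq I\}$ is a
localizing system.
\end{lemma}
\begin{proof}
Consider the class of modules on all of whose subquotients $\ell$ and $\ell'$
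agree. It is closed under subquotients, under extensions (by additivity) and
under directed unions (by upper continuity). By \eqref{eq:chains}, it contains
$R/I$ if and only if $I\in\E(\ell,\ell')$.
\end{proof}

A \emph{Radon measure} is a finite Borel measure that is inner regular with
respect to compact sets. By a \emph{measure} we always mean the sum of an
arbitrary family of Radon measures; it is Radon if its total mass is finite. We
write $m|E$ for the measure $m(E\cap-)$. All our spaces are subspaces of compact
Hausdorff spaces. Besides the theorems of Radon--Nikodym and Lusin, we use two
standard facts \cite[Chapter 7]{bogachev}.
\begin{enumerate}[(M1)]
\item For a Radon measure, a union of open sets is covered, up to a null set, by
countably many of them. If $(h_i)$ is a downward directed family of bounded
nonnegative continuous functions, then $\int\inf h_i=\inf\int h_i$; thus
$\inf h_i$ is almost everywhere the infimum of a countable subfamily.
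\item Radon measures on a product of compact metrizable spaces correspond
bijectively to consistent families of finite-dimensional distributions.
\end{enumerate}

We write $X$ for $\Spec(R)$ with the \emph{constructible} topology, that is, as a
closed subspace of the power set $2^R$. The sets
$\V(I):=\{P\mid I\subseteq P\}$ are closed, and the $\V(\fa)$ are clopen. A Radon
measure on $X$ is determined by its values on the sets $\V(\fa)$, and also by
those on the sets $X\setminus\V(bR)$: each family contains $X$, is closed under
finite intersections and generates the algebra of clopen sets.

A \emph{semivaluation} on $D$ is a map $w:D\to[0,\infty]$ with $w(0)=\infty$,
$w(1)=0$, $w(ab)=w(a)+w(b)$ and $w(a+b)\geq\min(w(a),w(b))$. Semivaluations form
a compact subspace of $[0,\infty]^D$. The \emph{center} $P_w:=\{a\mid w(a)>0\}$
is prime, and $w$ extends to $D_{P_w}$. Set $w(I):=\inf_{a\in I}w(a)$. Then
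$w(I)=w(ID_{P_w})$ and $w(IJ)=w(I)+w(J)$; the map $w\mapsto w(\fa)$ is
continuous, and $w\mapsto w(I)$ is upper semicontinuous, hence Borel.

If $P$ is prime and $0\neq t\in P$, the usual construction of a real valuation
from an ordered group gives the semivaluation
\[
\omega_{P,t}(a):=\sup\{p/q\mid p\geq0,\ q\geq1,\ a^q\in t^pD_P\}.
\]
It satisfies $\omega_{P,t}(t)=1$ and is monotone for divisibility in $D_P$. Since
$D_{P_w}$ is a valuation domain, $w(a)>w(b)$ implies $a\in bD_{P_w}$, which in
turn implies $w(a)\geq w(b)$. Hence
\begin{equation}\label{eq:holder}
w=w(t)\,\omega_{P_w,t}\qquad\text{if }0<w(t)<\infty .
\end{equation}
Let $W$ be the space of \emph{nondiscrete} semivaluations, those taking
arbitrarily small positive values; it is a Borel subset of $[0,\infty]^D$. If
$w(I)<\infty$, every element of $P_w$ has a power in $ID_{P_w}$. Therefore
\begin{equation}\label{eq:wrad}
w(\rad I)=0\qquad\text{if }w\in W\text{ and }w(I)<\infty .
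\end{equation}

A Borel function $h:W\to[0,\infty]$ is \emph{homogeneous} if $h(cw)=ch(w)$ for
all real $c>0$, and a \emph{cone} is a Borel set stable under these rescalings.
An example of a cone is $W(I):=\{w\in W\mid w(I)>0\}$. Two measures on $W$ are
\emph{equivalent}, written $\nu\sim\nu'$, if they give the same integral to every
homogeneous function. Equivalence is preserved by sums and by restriction to
cones. Equivalent measures have the same null cones $E$, since
$\infty\cdot1_E$ is homogeneous.

\section{Length functions defined by measures}\label{sect:measures}
Both of our constructions are instances of the same procedure.

\begin{defin}
A \emph{gauge} on $R$ is an order-reversing map $f$ from the ideals of $R$ to
$[0,\infty]$ such that $f(R)=0$, $f(IJ)\leq f(I)+f(J)$, and
\begin{equation}\label{eq:gauge}
f(I)\leq f(J)+\sup_{\fa\subseteq J}f(I:\fa)\qquad\text{whenever }I\subseteq J.
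\end{equation}
We set $L_f(M):=\sup_\bx\sum_kf(I_k(\bx))$, where $\bx$ ranges over the finite
sequences in $M$.
\end{defin}
The supremum in \eqref{eq:gauge} is directed, so any sum of gauges is a gauge.

\begin{prop}\label{prop:gauge}
If $f$ is a gauge, $L_f$ is the smallest length function whose colength is at
least $f$. Moreover, $L_{\sum f_\alpha}=\sum L_{f_\alpha}$ for every family of
gauges.
\end{prop}
\begin{proof}
Clearly $L:=L_f$ is upper continuous, $L(0)=0$ and $L(R/I)\geq f(I)$. If $\bx$
generates $N$, then $\prod_kI_k(\bx)$ kills $N$, and so
\begin{equation}\label{eq:ann}
f(\Ann N)\leq\sum_kf(I_k(\bx))\leq L(N).
\end{equation}
Taking $N=(I+\fa)/I$ and using \eqref{eq:gauge}, we get $f(I)\leq f(J)+L(J/I)$
for $I\subseteq J$.

Let $M'\subseteq M$. If a sequence $\bx$ in $M'$ is followed by a lift of a
sequence $\mathbf y$ in $M/M'$, the resulting ideals are the $I_k(\bx)$, followed
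by ideals contained in the $I_j(\mathbf y)$. Thus $L(M)\geq L(M')+L(M/M')$.
Conversely, let $\bx$ be a sequence in $M$ with image $\overline\bx$ in $M/M'$.
Put $N_k:=x_1R+\cdots+x_kR$, $I_k:=I_k(\bx)$ and $J_k:=I_k(\overline\bx)$. Then
$J_k/I_k\simeq(N_k\cap M')/(N_{k-1}\cap M')$, and the inequalities already proved
give
\[
\sum_kf(I_k)\leq\sum_kf(J_k)+\sum_kL(J_k/I_k)\leq L(M/M')+L(M').
\]
So $L$ is a length function; its minimality follows from \eqref{eq:chains}.

By minimality, $L_{\sum f_\alpha}\leq\sum L_{f_\alpha}$. For the converse it is
enough to treat two gauges $f,f'$. Any sequence in $R/I$ becomes generating if we
append $1$, so \eqref{eq:ann} gives $L_{f+f'}(R/I)\geq f(I)+L_{f'}(R/I)$. Hence,
for every sequence $\bx$ in $M$,
\[
L_{f+f'}(M)\geq\sum_kf(I_k(\bx))+L_{f'}(x_1R+\cdots+x_nR).
\]
Prolonging $\bx$ does not decrease the first term, and makes the second approach
$L_{f'}(M)$. Thus $L_{f+f'}\geq L_f+L_{f'}$.
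\end{proof}

Let $\mu$ be a measure on $X$. Then $f(I):=\mu(\V(I))$ is a gauge: to check
\eqref{eq:gauge} we may suppose $\mu$ Radon, and use
$\V(I)\subseteq\V(\fa)\cup\V(I:\fa)$ together with
$\inf_{\fa\subseteq J}\mu(\V(\fa))=\mu(\V(J))$. We obtain the length function
\[
\rho_\mu(M):=\sup_\bx\sum_k\mu\bigl(\V(I_k(\bx))\bigr).
\]
Its values on $R/I$-modules depend only on $\mu|\V(I)$. If $\mu$ is the Dirac mass
at $P$, then $\rho_\mu(M)$ is the Jordan--H\"older length of $M_P$ over $R_P$.

\begin{lemma}\label{lemma:radical}
If $J$ is a radical ideal and $\rho_\mu(R/J)<\infty$, then
$\rho_\mu(R/J)=\mu(\V(J))$.
\end{lemma}
\begin{proof}
Let $a\in R$ and $A:=(J:a)$. Since $J$ is radical, $(A+aR)/J$ is the direct sum
of $A/J$ and $(J+aR)/J\simeq R/A$; so it has the same length as $R/J$. By
finiteness, $\rho_\mu(R/(A+aR))=0$, and $\V(A+aR)$ is null. For $P$ outside this
set, the image of $a$ in $(R/J)_P$ is zero or a generator. Therefore, for any
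sequence $\bx$ in $R/J$, almost every $P$ belongs to at most one of the sets
$\V(I_k(\bx))\subseteq\V(J)$. This gives $\rho_\mu(R/J)\leq\mu(\V(J))$, and the
opposite inequality always holds.
\end{proof}

\begin{prop}\label{prop:lambda}
For every measure $\nu$ on $W$ there is a length function $\lambda_\nu$ on $D$
such that $\lambda_\nu(D/I)=\int w(I)\,d\nu(w)$ for every ideal $I$.
\end{prop}
\begin{proof}
We may suppose $\nu$ Radon. Let $f(I):=\int w(I)\,d\nu$. From
$\fa(I:\fa)\subseteq I$ we get $\min(n,w(I))\leq\min(n,w(\fa))+w(I:\fa)$.
Integrating, applying (M1) as $\fa$ ranges in $J$, and letting $n\to\infty$, we
obtain \eqref{eq:gauge}. The other conditions are clear, so $f$ is a gauge.

If $a\in D$ and $0\neq b\in I$, then $aD+bD$ is invertible, so
$bD=(aD+bD)(bD:a)$ and $w(b)\geq w(I+aD)+w(I:a)$. Hence
$f(I)\geq f(I+aD)+f(I:a)$. Iterating along a sequence in $D/I$ gives
$L_f(D/I)\leq f(I)$, and we can take $\lambda_\nu:=L_f$.
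\end{proof}
The values of $\lambda_\nu$ on $D/I$-modules depend only on the equivalence class
of $\nu|W(I)$.

\section{Ideals of finite colength}\label{sect:finite}
We first distribute the length of a module over the spectrum. Let
$\Gamma_\fa M$ be the submodule of the elements of $M$ killed by a power of $\fa$.

\begin{lemma}\label{lemma:mM}
Let $\ell$ be a length function on $R$. To every module $M$ with
$\ell(M)<\infty$ one can associate a Radon measure $m^\ell_M$ on $X$ so that:
\begin{enumerate}[(a)]
\item $m^\ell_M(\V(\fa))=\ell(\Gamma_\fa M)$; in particular,
$m^\ell_M(X)=\ell(M)$;
\item $m^\ell_M=m^\ell_N+m^\ell_{M/N}$ for every submodule $N$;
\item $m^\ell_M(E)=0$ for every Borel set $E$ disjoint from $\Supp M$;
\item if $\ell'\leq\ell$, then $m^{\ell'}_M\leq m^\ell_M$.
\end{enumerate}
\end{lemma}
\begin{proof}
The localization $M_a$ is an increasing union of copies of $M/\Gamma_{aR}M$, so
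$\ell(M)=\ell(\Gamma_{aR}M)+\ell(M_a)$. For disjoint finite sets
$A,B\subseteq R$, let $M(A,B):=(\Gamma_{AR}M)_b$, where $b$ is the product of the
elements of $B$. Since $\Gamma_{aR}$ commutes with localization,
\[
\ell(M(A,B))=\ell(M(A\cup\{a\},B))+\ell(M(A,B\cup\{a\}))
\]
for $a\notin A\cup B$. By (M2), there is a Radon measure $m^\ell_M$ on $2^R$
giving mass $\ell(M(A,B))$ to the cylinder
$\{S\mid A\subseteq S,\ B\cap S=\emptyset\}$. If the $R_b$-module $M(A,B)$ is
nonzero, it has a nonzero localization at a prime $P\not\ni b$, and $P$ lies both
in this cylinder and in $\Supp M$. Thus $m^\ell_M$ is carried by the closure of
$\Supp M$, and in particular by $X$.

Now (a) and (d) follow from the construction, and (b) from the equality
$m^\ell_M(X\setminus\V(bR))=\ell(M_b)$. For (c), a finitely generated
$N\subseteq M$ has closed support, so $m^\ell_N(E)=0$. By (b),
$m^\ell_M(E)\leq\ell(M)-\ell(N)$, which can be made arbitrarily small.
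\end{proof}

The next result is the core of the classification.

\begin{teor}\label{teor:finite}
Let $\ell$ be a length function on $D$, and let $I\in\Fin(\ell)$. There is a
unique pair of Radon measures $\mu_I$ on $X$ and $\nu_I$ on $W$, carried
respectively by $\V(I)$ and by $\{w\mid w(I)=1\}$, such that
$\ell=\rho_{\mu_I}+\lambda_{\nu_I}$ on all $D/I$-modules.
\end{teor}
\begin{proof}
\emph{Step 1: the measure on the spectrum.} Let $N:=\rad I$ and
$\mu:=m^\ell_{D/N}$; this measure is carried by $\V(I)$. As $D/N$ is reduced,
$\Gamma_\fa(D/N)$ meets $(N+\fa)/N$ trivially, and so
$\mu(\V(\fa))\leq\tau(N+\fa)$. By \eqref{eq:inf},
$\mu(\V(J))\leq\tau(N+J)\leq\tau(J)$ for every ideal $J$. Hence
$\rho_\mu\leq\ell$ by Proposition \ref{prop:gauge}. Since $\mu(\V(N))=\tau(N)$,
the two functions agree on $D/N$.

For modules with $\ell(M)<\infty$, set
$\ell'(M):=\ell(M)-\rho_\mu(M)$ and $m_M:=m^\ell_M-m^{\rho_\mu}_M$. Then $m_M$ is
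a Radon measure of mass $\ell'(M)$, these measures satisfy (b) and (c) of Lemma
\ref{lemma:mM}, and $\ell'(D/N)=0$.

\emph{Step 2: densities.} Let $m:=m_{D/I}$. For an ideal $J$, let
$d(J):X\to[0,1]$ be the density of $m_{D/(I+J)}$ with respect to $m$, and write
$d(a):=d(aD)$. Relations between densities are meant $m$-almost everywhere. The
map $d$ is order-reversing, $d(1)=0$, and $d(a)=1$ for $a\in I$. By (b) and (c),
if $J\subseteq J'$ and $(I+J)_P=(I+J')_P$ for all $P$ in a Borel set $E$, then
$d(J)=d(J')$ on $E$. We claim that
\begin{equation}\label{eq:dens}
d(\fa+\fb)=\min(d(\fa),d(\fb)),\qquad d(ab)=\min(1,d(a)+d(b)).
\end{equation}
The first equality holds because $X$ is covered by the two open sets on which
$\fa_P\subseteq\fb_P$ and $\fb_P\subseteq\fa_P$, respectively. For the second,
consider the exact sequence
\[
0\to\frac{(I:a)+bD}{I+bD}\to\frac{D}{I+bD}\xrightarrow{\ a\ }
\frac{D}{I+abD}\to\frac{D}{I+aD}\to0 .
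\]
It gives $d(ab)\leq d(a)+d(b)$. If $P\in\V(I:ab)$, then $b\notin(I:a)_P$, so
$(I:a)_P\subseteq bD_P$ and the first module vanishes at $P$. Hence
$d(ab)=d(a)+d(b)$ on $\V(I:ab)$. Outside this set $ab\in I_P$, so $d(ab)=1$. This
proves \eqref{eq:dens}.

By (M2), there is a Radon measure $\pi$ on $[0,1]^D$ whose finite-dimensional
distributions are those of the family $(d(a))_{a\in D}$ under $m$. Each of the
conditions
\begin{equation}\label{eq:trunc}
\begin{gathered}
v(1)=0,\qquad v(c)=1\quad(c\in I),\\
v(a+b)\geq\min(v(a),v(b)),\qquad v(ab)=\min(1,v(a)+v(b))
\end{gathered}
\end{equation}
defines a closed set of full measure. By (M1), almost every $v$ satisfies all of
them simultaneously. Put $v(J):=\inf_{a\in J}v(a)$. By \eqref{eq:dens}, we have
$\ell'(D/(I+\fa))=\int v(\fa)\,d\pi$. Using (M1), and \eqref{eq:inf} for both
$\ell$ and $\rho_\mu$, we obtain
\begin{equation}\label{eq:pi}
\ell'(D/J)=\int v(J)\,d\pi(v)\qquad\text{for all }J\supseteq I .
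\end{equation}
In particular $v(N)=0$ almost everywhere, while \eqref{eq:trunc} forces $v(a)>0$
for every $a\in N$. So $\pi$ is carried by the Borel set $T$ of the maps that
satisfy \eqref{eq:trunc} and take arbitrarily small positive values.

\emph{Step 3: each $v\in T$ equals $\min(1,w)$ for a unique $w\in W$.} The set
$P:=\{a\mid v(a)>0\}$ is a prime ideal, and $a\in bD_P$ implies $v(a)\geq v(b)$.
Fix $t$ with $0<v(t)<1$ and let $\omega:=\omega_{P,t}$. Suppose $0<v(s)<1$. For
large $n$ we have $v(s^n)=v(t^n)=1$, so $s^n\in tD_P$ and $t^n\in sD_P$. Thus
$0<\omega(s)<\infty$; set $c_s:=v(s)/\omega(s)$.

Let $a\in D$. If $a\in s^nD_P$ for all $n$, then $v(a)=1$ and $\omega(a)=\infty$.
Otherwise $s^{n+1}D_P\subseteq aD_P\subseteq s^nD_P$ for some $n\geq0$, and both
$v(a)$ and $\min(1,c_s\omega(a))$ lie between $\min(1,nv(s))$ and
$\min(1,(n+1)v(s))$. In either case
\[
|v(a)-\min(1,c_s\omega(a))|\leq v(s).
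\]
Let $v(s)\to0$. The case $a=t$ shows that $c_s\to v(t)$, and hence
$v=\min(1,w)$ with $w:=v(t)\omega\in W$. Any element of $W$ is determined by its
truncation, by \eqref{eq:holder}.

\emph{Step 4: the measure on $W$.} The map $\theta:w\mapsto\min(1,w)$ is
continuous on the compact space of all semivaluations, hence closed. It is
injective on $W$, and $\theta^{-1}(\theta(W))=W$; so it restricts to a
homeomorphism $W\to\theta(W)\supseteq T$. Let $\nu$ be the Radon measure on $W$
corresponding to $\pi$. By \eqref{eq:trunc}, $w(I)\geq1$ almost everywhere; we
claim that equality holds.

Let $a\in D$. Since $\ell'(D/I)=\ell'(D/(I+aD))+\ell'(D/(I:a))$, formula
\eqref{eq:pi} gives
\[
\int\bigl(\min(1,w(a))+\min(1,w(I:a))-1\bigr)\,d\nu=0 .
\]
As $w(a)+w(I:a)\geq w(I)\geq1$, the integrand is nonnegative, and so it vanishes
almost everywhere. Therefore $w(I)\leq w(a)+w(I:a)=1$ almost everywhere on the
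open set $\{w\mid0<w(a)<1\}$. These sets cover $W$, and the claim follows from
(M1). Now \eqref{eq:pi} reads $\ell'(D/J)=\lambda_\nu(D/J)$ for $J\supseteq I$.
By \eqref{eq:chains}, the pair $(\mu,\nu)$ has the required properties.

\emph{Step 5: uniqueness.} Let $(\mu,\nu)$ and $(\mu',\nu')$ be two pairs as in
the statement. For $J:=\rad(I+\fa)$, \eqref{eq:wrad} and Lemma
\ref{lemma:radical} give $\tau(J)=\rho_\mu(D/J)=\mu(\V(\fa))$, and likewise for
$\mu'$. Hence $\mu=\mu'$, and $\lambda_\nu=\lambda_{\nu'}$ on the quotients of
$D/I$. Evaluating at $D/(I+\fa^n)$, we get
\[
\int\min(1,nw(\fa))\,d\nu=\int\min(1,nw(\fa))\,d\nu'.
\]
Letting $n\to\infty$, we see that $\nu$ and $\nu'$ agree on the sets
$W(\fa)=\{w\mid\fa\subseteq P_w\}$. These include $W$ and are closed under finite
intersections, so $\nu$ and $\nu'$ agree on the $\sigma$-algebra $\mathcal S$ that
they generate.

By (M1), applied to the functions $\min(2,w(\fa))$ with $\fa\subseteq I$, there is
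a countable $B\subseteq I$ such that $\inf_{b\in B}w(b)=1$ for
$(\nu+\nu')$-almost every $w$. For such $w$, as in \eqref{eq:holder},
\[
w(a)=\sup\{p/q\mid(b^pD:a^q)\nsubseteq P_w\text{ for some }b\in B\}.
\]
The ideals $(b^pD:a^q)$ are finitely generated, so the right-hand side is
$\mathcal S$-measurable. Thus $\nu$ and $\nu'$ have the same finite-dimensional
distributions, and $\nu=\nu'$ by (M2).
\end{proof}

\begin{cor}\label{cor:restr}
Let $I\in\Fin(\ell)$, and let $\mu,\nu$ be any measures such that
$\ell=\rho_\mu+\lambda_\nu$ on $D/I$-modules. Then $\mu|\V(I)=\mu_I$ and
$\nu|W(I)\sim\nu_I$. Consequently, for all $I,J\in\Fin(\ell)$,
\begin{equation}\label{eq:compat}
\mu_I|\V(J)=\mu_J|\V(I)\quad\text{and}\quad\nu_I|W(J)\sim\nu_J|W(I).
\end{equation}
\end{cor}
\begin{proof}
Both $\mu(\V(I))$ and $\int w(I)\,d\nu$ are finite. So $\mu|\V(I)$ and
$w(I)\,d\nu(w)$ are Radon measures, the second being carried by
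$\{0<w(I)<\infty\}$. By Lusin's theorem, the image $\nu'$ of the second one under
$w\mapsto w/w(I)$ is Radon. It is carried by $\{w(I)=1\}$ and is equivalent to
$\nu|W(I)$. By Theorem \ref{teor:finite}, $(\mu|\V(I),\nu')=(\mu_I,\nu_I)$. To get
\eqref{eq:compat}, apply this to $(\mu_{I\cap J},\nu_{I\cap J})$, once with $I$
and once with $J$.
\end{proof}

\section{Pr\"ufer domains}\label{sect:prufer}
An infinite value of a length function can hide part of a measure. To obtain
uniqueness, we require all the mass to be detected by ideals of finite colength.

\begin{defin}
A \emph{triple} $(\F,\mu,[\nu])$ on $D$ consists of a localizing system $\F$, a
measure $\mu$ on $X$ and an equivalence class $[\nu]$ of measures on $W$. Let
$\ell:=\ell_\F+\rho_\mu+\lambda_\nu$. The triple is \emph{reduced} if $\F$ is the
smallest localizing system containing $\Fin(\ell)$ and
\[
\mu(E)=\sup_{I\in\Fin(\ell)}\mu(E\cap\V(I)),\qquad
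\int h\,d\nu=\sup_{I\in\Fin(\ell)}\int_{W(I)}h\,d\nu
\]
for all Borel sets $E\subseteq X$ and all homogeneous functions $h$.
\end{defin}

\begin{teor}\label{teor:main}
Let $D$ be a Pr\"ufer domain. Every triple defines a length function
$\ell_\F+\rho_\mu+\lambda_\nu$ on $D$, and every length function on $D$ is defined
by exactly one reduced triple.
\end{teor}
\begin{proof}
The first claim was proved in Section \ref{sect:measures}. Suppose that a reduced
triple defines $\ell$. Then $\F$ is determined by $\ell$, and $\ell_\F$ vanishes
on $D/I$-modules for every $I\in\Fin(\ell)$. By Corollary \ref{cor:restr},
$\mu(E)=\sup_I\mu_I(E)$ and $\int h\,d\nu=\sup_I\int h\,d\nu_I$. This proves
uniqueness.

Let now $\ell$ be any length function, and fix a well-ordering $\prec$ of
$\Fin(\ell)$. For each $I\in\Fin(\ell)$ choose, among the countable (possibly
empty) unions of cones $W(J)$ with $J\prec I$, one of largest $\nu_I$-measure, and
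call it $B_I$. Set
\[
C_I:=W(I)\setminus B_I,\qquad\nu:=\sum_{I\in\Fin(\ell)}\nu_I|C_I .
\]
Fix $L\in\Fin(\ell)$; we claim that $\nu|W(L)\sim\nu_L$. By \eqref{eq:compat},
$\nu|W(L)\sim\sum_I\nu_L|C_I$. If $J\prec I$, the cone $C_I\cap W(J)$ is
$\nu_I$-null by the choice of $B_I$, hence $\nu_L$-null by \eqref{eq:compat}.
Thus the $C_I$ are pairwise disjoint up to $\nu_L$-null sets, and only countably
many of them have positive $\nu_L$-measure; let $U$ be the union of the latter.
Since $W(I)\subseteq C_I\cup B_I$, transfinite induction shows that every
$W(I)\setminus U$ is $\nu_L$-null. Taking $I=L$, we see that $U$ carries $\nu_L$.
So $\sum_I\nu_L|C_I=\nu_L$, as claimed.

The same argument, with $\V(I)$, $\mu_I$ and equality in place of $W(I)$, $\nu_I$
and equivalence, gives a measure $\mu$ that is a sum of restrictions of the
$\mu_I$ and satisfies $\mu|\V(L)=\mu_L$ for all $L\in\Fin(\ell)$.

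Let $\F$ be the smallest localizing system containing $\Fin(\ell)$. By Theorem
\ref{teor:finite}, $\Fin(\ell)\subseteq\E(\ell,\rho_\mu+\lambda_\nu)$. By Lemma
\ref{lemma:agree}, $\ell$ and $\rho_\mu+\lambda_\nu$ then agree on $D/I$ for every
$I\in\F$. If $I\notin\F$, both $\ell(D/I)$ and $\ell_\F(D/I)$ are infinite. Hence
$\ell=\ell_\F+\rho_\mu+\lambda_\nu$. Finally, each finite partial sum of $\mu$
(respectively, of $\nu$) is carried by a single $\V(I)$ (respectively, $W(I)$)
with $I\in\Fin(\ell)$. So the triple is reduced.
\end{proof}

The following consequence is a counterpart of \cite[Theorem 5.12]{length} that
needs no finiteness hypothesis.

\begin{cor}\label{cor:inv}
If two Pr\"ufer domains have isomorphic ordered groups of invertible fractional
ideals, then their sets of length functions are order-isomorphic.
\end{cor}
\begin{proof}
Every nonzero ideal is the directed union of the invertible ideals it contains.
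So the isomorphism induces an order isomorphism $\phi$ between the sets of ideals
that preserves products and finite generation, and hence colons and primes. It
is enough to see that $\phi$ transports triples and their colengths.

Localizing systems can be defined with the ideals $(J:\fa)$, $\fa\subseteq I$, in
place of the $(J:i)$, since both versions imply closure under products. The
topology of $X$ is defined by the sets $\V(\fa)$. Semivaluations are the maps on
finitely generated ideals that send products to sums, sums to minima, $D$ to $0$
and $(0)$ to $\infty$, with the topology of pointwise convergence. Finally, by
\eqref{eq:ann}, $\rho_\mu(D/I)$ is the supremum of
$\sum_k\mu(\V(J_{k-1}:J_k))$ over the chains
$I=J_0\subseteq\cdots\subseteq J_n$ with $J_k=I+\fa_k$. By Theorem
\ref{teor:main}, $\tau\mapsto\tau\circ\phi^{-1}$ is therefore a bijection between
the colengths of the two domains, and it is clearly an order isomorphism.
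\end{proof}

\section{Singular length functions}\label{sect:singular}
Following \cite{radical}, a localizing system $\F$ is \emph{radical} if
$\rad I\in\F$ implies $I\in\F$. Given any localizing system $\F$, let
$\F^+:=\{I\mid\rad I\in\F\}$. Let $\F^-$ be the set of ideals $I$ with the
following property: a module $M$ is $\F$-torsion as soon as $M_a$ is $\F$-torsion
for all $a\in I$. We write $(L:a^\infty):=\bigcup_n(L:a^n)$; this ideal is the
annihilator of $(D/L)_a$, and its radical is $(\rad L:a)$.

\begin{lemma}\label{lemma:pm}
Let $\F$ be a localizing system on $D$.
\begin{enumerate}[(a)]
\item $\F^-$ and $\F^+$ are radical localizing systems, and
$\F^-\subseteq\F\subseteq\F^+$.
\item $I\in\F$ if and only if $I\in\F^+$ and $(\rad I)/I$ is $\F^-$-torsion.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Both sets contain $D$ and are closed under passing to larger ideals, and
membership in either depends only on the radical. Clearly $\F\subseteq\F^+$, and
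taking $M=D/I$ shows that $\F^-\subseteq\F$.

Suppose that $I$ and all $(J:i)$, $i\in I$, lie in $\F^+$. If $a^n\in I$, then
$(\rad J:a)\supseteq\rad(J:a^n)\in\F$. As $\rad I\in\F$, we get $\rad J\in\F$.
Suppose instead that they lie in $\F^-$, and that $M_a$ is $\F$-torsion for all
$a\in J$. For $i\in I$, the module $(M_i)_b=M_{ib}$ is torsion for all
$b\in(J:i)$. So each $M_i$ is torsion, and hence so is $M$. Thus $J\in\F^-$.

(b) The condition is sufficient because $\F^-\subseteq\F$. Conversely, let
$I\in\F$ and $a\in\rad I$; we must show that $(I:a)\in\F^-$. If not, after
factoring out torsion we find an $\F$-torsion-free module $M\neq0$ such that $M_b$
is torsion for all $b\in(I:a)$. A power of $a$ lies in $(I:a)$, so $M_a$ is
torsion and $M\to M_a$ is not injective. Choose $x\neq0$ with $ax=0$. Since
$\Ann(x)\notin\F$, there is $c\in I$ with $cx\neq0$. As $D$ is Pr\"ufer,
$(cD:a)+(aD:c)=D$; so there is $b\in(cD:a)\subseteq(I:a)$ with $(1-b)c\in aD$.
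Then $b$ acts as the identity on $cxD$, which therefore embeds in the torsion
module $M_b$. This is a contradiction.
\end{proof}

The next two conditions are global forms of the idempotence and of the
branchedness of a prime ideal.

\begin{defin}
A pair $\A\subseteq\B$ of radical localizing systems is \emph{admissible} if:
\begin{enumerate}[({A}1)]
\item $I/I^2$ is $\A$-torsion whenever $I$ contains a radical ideal belonging to
$\B$;
\item for every $J\in\B\setminus\A$ there is an ideal $L$ such that
$(J+\rad L)/\rad L$ is $\A$-torsion while $(\rad L)/L$ is not.
\end{enumerate}
\end{defin}

\begin{teor}\label{teor:singular}
Let $D$ be a Pr\"ufer domain. Then $\F\mapsto(\F^-,\F^+)$ is a bijection from the
localizing systems on $D$ to the admissible pairs. Its inverse sends $(\A,\B)$ to
\[
\F(\A,\B):=\{I\in\B\mid(\rad I)/I\text{ is }\A\text{-torsion}\}.
\]
\end{teor}
\begin{proof}
By Lemma \ref{lemma:pm}, $\F=\F(\F^-,\F^+)$ for every localizing system $\F$. The
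pair $(\F^-,\F^+)$ satisfies (A1): for $I$ as in that condition, $I^2\in\F$ and
$I/I^2\subseteq\rad(I^2)/I^2$. It thus suffices to take radical systems
$\A\subseteq\B$ satisfying (A1), and to prove that $\F:=\F(\A,\B)$ is a localizing
system with $\F^+=\B$, and that $\F^-=\A$ if and only if (A2) holds. In the next
two paragraphs, ``torsion'' refers to $\A$.

Let $I\in\F$, $I\subseteq I'$ and $N:=\rad I$. The module $(I'+N)/I'$ is a
quotient of $N/I$, so it is torsion. By (A1), $(N+aD)/(N+a^2D)$ is torsion for
every $a$, and hence so is $(N+aD)/(N+a^{2^k}D)$ for every $k$. Thus
$(\rad I')/(I'+N)$ is torsion, and $I'\in\F$.

Suppose that $I$ and all $(L:i)$, $i\in I$, lie in $\F$. Then $L\in\B$. Let $L'/L$
be the torsion submodule of $D/L$, and let $N:=\rad L'$. For every ideal $H$, the
module $D/(L':H)$ is torsion-free; so if $(L':H)\in\F$, then $(L':H)$ is radical
and contains $N$. Taking $H=iD$ gives $IN\subseteq L'$. We can then take $H=N$,
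and get $N^2\subseteq L'$. By (A1), $N/L'$ is torsion, so $N=L'$ and $L\in\F$.

Hence $\F$ is a localizing system, and clearly $\A\subseteq\F$ and $\F^+=\B$. Let
$J\in\B$. We claim that \emph{$J\notin\F^-$ if and only if there is an ideal $L$
as in} (A2). No such $L$ exists when $J\in\A$, since it would satisfy
$\rad L\in\A$ and so $L\in\A$. Therefore the claim completes the proof.

Given such an $L$, we have $L\notin\F$. For $a\in J$ we have $(\rad L:a)\in\A$,
hence $(L:a^\infty)\in\A\subseteq\F$ and $(D/L)_a$ is $\F$-torsion. So
$J\notin\F^-$.

Conversely, let $J\notin\F^-$. Passing to a cyclic submodule of a torsion-free
quotient, we find a proper ideal $H$ such that $D/H$ is $\F$-torsion-free and
$H_{(a)}:=(H:a^\infty)\in\F$ for all $a\in J$. Then $(\rad H:a)\in\B$ for all
$a\in J$, and so $H\in\B$. Since $H\notin\F$, there is $x\in(\rad H)\setminus H$.
The ideal $L:=(H:x)$ belongs to $\B$ but not to $\F$, so $(\rad L)/L$ is not
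$\A$-torsion. For $a\in J$ we have $x\in\rad H_{(a)}$, so $\A$ contains
$(H_{(a)}:x)=(L:a^\infty)$, and hence also $(\rad L:a)$. Thus $L$ is as required.
\end{proof}

\section{Sums and integrals of local length functions}\label{sect:local}
We now return to the function $\ell^\sharp$ of the introduction. As in
\cite{radical}, $D$ is \emph{min-scattered} if, for every ideal $I$, every
nonempty subset of the space $\Min(I)$ of its minimal primes has an isolated point
in the Zariski topology. We use two facts from
\cite[Proposition 4.4 and Lemma 5.3]{length}: if $Q$ is $P$-primary, then
$\ell(D/Q)=\ell((D/Q)_P)$; and if $P'\subsetneq P$ are primes with
$P\in\Sigma(\ell)$, then $\ell(D/P')=\infty$.

\begin{teor}\label{teor:scattered}
Let $D$ be a Pr\"ufer domain. Then $\ell=\ell^\sharp$ for every length function
$\ell$ on $D$ if and only if $D$ is min-scattered.
\end{teor}
\begin{proof}
If the equality holds for all singular length functions, $D$ is min-scattered by
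\cite[Section 7]{radical}. Suppose that $D$ is min-scattered, and fix $\ell$ and
an ideal $I$.

We first show that $\ell^\sharp(D/I)\leq\tau(I)$. If some
$P\in\Sigma(\ell)\cap\V(I)$ is not minimal over $I$, then $\tau(I)=\infty$.
Otherwise the ideals $Q_P:=ID_P\cap D$, for $P\in\Sigma(\ell)\cap\V(I)$, are
primary and pairwise comaximal, and the Chinese Remainder Theorem gives
$\ell^\sharp(D/I)=\sum_P\tau(Q_P)\leq\tau(I)$. So $\ell^\sharp\leq\ell$, and it
follows that $\ell^\sharp(D/Q)=\tau(Q)$ for every primary ideal $Q$.

We may now suppose $\ell^\sharp(D/I)<\infty$. If $Q\supseteq I$ is primary, the
functions $\ell^\sharp\leq\ell$ have the same finite value on $D/Q$, and so they
agree on all its quotients. Thus $Q$ belongs to the localizing system
$\E:=\E(\ell,\ell^\sharp)$. We must show that $I\in\E$.

We claim that a radical localizing system $\A$ containing every prime of $\V(J)$
contains $J$. Let $L/\rad J$ be the $\A$-torsion submodule of $D/\rad J$. The
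ideal $L$ is radical, because $(\rad J:x^2)=(\rad J:x)$. If $L\neq D$, take an
isolated $P\in\Min(L)$ and an $s\notin P$ lying in all the other minimal primes of
$L$. Then $(L:s)=P\in\A$, although $D/L$ is torsion-free. So $L=D$, and the claim
holds.

In particular, $I\in\E^+$. Let $a\in\rad I$ and $P\in\V(I:a)$. If $P$ is minimal
over $I$, set $Q:=ID_P\cap D$ and $t:=a$. Otherwise, choose a prime $P'$ with
$I\subseteq P'\subsetneq P$ and an element $t\in P\setminus P'$, and set
$Q:=P'+t^2D$. In both cases $Q\in\E$, $t\in\rad Q$ and $(Q:t)\subseteq P$; so
$P\in\E^-$ by Lemma \ref{lemma:pm}(b). By the claim, $(I:a)\in\E^-$. A second
application of Lemma \ref{lemma:pm}(b) gives $I\in\E$.
\end{proof}

The colength of $\lambda_\nu$ is by definition an integral of colengths coming
from localizations of $D$. We ask whether the same holds for $\rho_\mu$. Since
$\rho_\mu$ is additive in $\mu$ (Proposition \ref{prop:gauge}), it is enough to
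consider Radon measures.

\begin{prop}\label{prop:integral}
Let $D$ be a Pr\"ufer domain that is countable or one-dimensional, and let $\mu$
be a Radon measure on $X$. Then, for every ideal $I$,
\[
\rho_\mu(D/I)=\int\length_{D_P}(D_P/ID_P)\,d\mu(P).
\]
\end{prop}
\begin{proof}
Let $n(P)$ be the integrand. For a sequence $\bx$ in $D/I$, let $n_\bx(P)$ be the
number of $k$ such that $I_k(\bx)\subseteq P$. Then $n=\sup_\bx n_\bx$ and
$\rho_\mu(D/I)=\sup_\bx\int n_\bx\,d\mu$. Given finitely many sequences, partition
$X$ according to which $n_\bx$ is largest; additivity in $\mu$ gives
$\rho_\mu(D/I)\geq\int\max n_\bx\,d\mu$. By monotone convergence, it suffices to
find countably many sequences such that $\sup n_\bx=n$ almost everywhere. If $D$
is countable, we take all of them.

Let $\dim D=1$. We use the sequences $\bx=(a^{k-1},\ldots,a,1)$, with $k\geq1$ and
$a$ in a countable set $A$; note that $n_\bx(P)=k$ if $a\in P$ and
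$a^{k-1}\notin ID_P$. If $I=(0)$, it is enough to choose
$A\subseteq D\setminus\{0\}$ so that the sets $\V(aD)$ cover almost all nonzero
primes, which is possible by (M1). Otherwise, fix $0\neq b\in I$. For
$P\in\V(bD)$, $w_P:=\omega_{P,b}$ is the valuation of $D_P$. The sets
$\{P\in\V(bD)\mid0<w_P(a)\leq r\}$, with $r>0$ rational, are clopen. By (M1), we
can choose $A$ so that $\inf_{a\in A\cap P}w_P(a)=w_P(P)$ for almost every
$P\in\V(bD)$. If $2\leq k\leq n(P)$, then $(k-1)w_P(P)<w_P(I)$, whether or not
$w_P$ is discrete. Hence, for almost every such $P$, some $a\in A\cap P$ satisfies
$a^{k-1}\notin ID_P$.
\end{proof}

We conclude with two examples. The first shows that measures without atoms arise
naturally; the second, that $\rho_\mu$ cannot be replaced by an integral in
Theorem \ref{teor:main}.

\begin{ex}
Let $D$ be the ring of algebraic integers. For each prime number $p$, let $\nu_p$
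be the Galois-invariant probability measure on the valuations that extend the
$p$-adic one, with $w(p)=1$, and let $\nu:=\sum_p(\log p)\nu_p$. For $a\neq0$,
\[
\lambda_\nu(D/aD)=
\frac{\log|N_{\mathbb Q(a)/\mathbb Q}(a)|}{[\mathbb Q(a):\mathbb Q]} .
\]
Since $\nu$ has no atoms, every nonzero primary ideal has colength $0$. So
$(\lambda_\nu)^\sharp$ vanishes on all torsion modules.
\end{ex}

\begin{ex}\label{ex:dim2}
Let $Y\subseteq\mathbb R$ be a Cantor set that is linearly independent over
$\mathbb Q$ (see \cite{mycielski}), and let $A$ be the free abelian group with
basis $(e_x)_{x\in Y}$. For $y\in Y$, the homomorphism $\phi_y:A\to\mathbb R$,
$e_x\mapsto|x-y|$, has kernel $\mathbb Ze_y$. Declare $\alpha>_y0$ if
$\phi_y(\alpha)>0$ or $\alpha$ is a positive multiple of $e_y$. This is a total
order of rank two, with least positive element $e_y$. Each $e_x$ is positive in
all these orders, and $\phi_y(\alpha)$ is continuous in $y$; so the sign of any
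$\alpha\in A$ is a locally constant function of $y$.

It follows that the group $G$ of locally constant maps $g:Y\to A$ is
lattice-ordered, if we set $g\geq0$ when $g(y)\geq_y0$ for all $y$. By the
Jaffard--Ohm theorem \cite[Theorem 18.6]{gilmer}, $G$ is the group of divisibility
of a B\'ezout domain $D$. Evaluation at $y$ gives a valuation $v_y$ with value
group $(A,\leq_y)$; its ring is $D_{P_y}$, where $P_y$ is its center. As $a$
ranges in a proper ideal, the clopen sets $\{y\mid a\in P_y\}$ have the finite
intersection property. So every proper ideal is contained in some $P_y$, and
$\dim D=2$.

Let $J:=\bigcap_yP_y$. An element with constant value $e_y$ belongs to $J$ and
generates $P_yD_{P_y}$. Hence $JD_{P_y}=P_yD_{P_y}$, and $J$ is locally principal.
Let $\mu$ be the image of a probability measure without atoms under the
continuous map $Y\to X$, $y\mapsto P_y$. Each $(D/J)_{P_y}$ is simple, so
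$\rho_\mu(D/J)=1$. If $0\neq a\in J$, then $(J^2:a)\subseteq P_y$ only when
$v_y(a)=e_y$. This happens for finitely many $y$, because $y\mapsto v_y(a)$ has
finite image. So every finitely generated submodule of $J/J^2$ has null support,
and
\[
\rho_\mu(D/J^2)=\rho_\mu(D/J)=1 .
\]
On the other hand, the relation $\tau(J^2)=2\tau(J)$ holds for every length
function coming from a localization $D_P$, since $JD_P$ is principal and nonzero.
It also holds for every singular length function, and it is preserved by sums and
integrals. Therefore the colength of $\rho_\mu$ cannot be obtained from singular
and local ones by these operations.
\end{ex}

\end{document}
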